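\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newenvironment{pf}{\medskip\centerline{\bf Proof:}\medskip\noindent\ignorespaces}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{On integrable systems associated with fourfolds in ${\bf Gr}(3,5)$: a proof via rotation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fourfold in the Grassmannian ${\bf Gr}(3,5)$ defines a pair of first-order PDEs for two functions of three variables. Doubrov, Ferapontov, Kruglikov and Novikov showed by computer algebra that a non-degenerate system of this kind is integrable by hydrodynamic reductions if and only if its solutions carry Einstein-Weyl geometry, and that integrable systems depend on 30 parameters. We give a short proof that needs no computer. The 40 integrability conditions are written as a single formula in the rotation coefficients of a reduction. Their involutivity follows from the compatibility of the classical Darboux system, and their equivalence to the Einstein-Weyl property is read off from two-phase solutions.
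\end{abstract}

\section{Introduction}

\subsection{Formulation of the problem}

Let $u,v$ be functions of $x=(x^1,x^2,x^3)^t$. We consider systems
\begin{equation}
F(U)=0,\qquad U=\begin{pmatrix}u_1&u_2&u_3\\ v_1&v_2&v_3\end{pmatrix},
\label{main}
\end{equation}
where $F$ is smooth and $\R^2$-valued, $u_a=\D_au$, $v_a=\D_av$, and $\D_a$ is the total derivative by $x^a$. The matrices $U$ form an affine chart of ${\bf Gr}(3,5)$, in which (\ref{main}) cuts out a fourfold $X$. All considerations are local.

We write $F',F'',F'''$ for the derivatives of $F$ at $U$, viewed as symmetric multilinear maps on $2\times3$ matrices. A matrix of rank one is written as $e\xi$, with a column $e\in\R^2$ and a row (covector) $\xi\in\R^3$. Repeated coordinate indices $a,b,c,d,m$ are summed. The indices $i,j,k$ label phases and are not summed.

\subsection{Non-degeneracy and Einstein-Weyl geometry}

The symbol of (\ref{main}) is the $2\times2$ matrix $\sigma(\xi):e\mapsto F'(e\xi)$. We always assume that the system is {\it non-degenerate}, meaning that the quadratic form $\det\sigma(\xi)$ is non-degenerate. Let $g^{ab}$ be its matrix. The inverse matrix $g_{ab}$ defines a conformal structure $g$ on each solution. Following \cite{FK}, set
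\begin{equation}
\omega_c=2g_{ca}\D_b\,g^{ab}+\D_c\ln|\det g_{ab}|,
\label{omega}
\end{equation}
and let $\mathbb D$ be the symmetric connection with $\mathbb D_cg_{ab}=\omega_cg_{ab}$. The pair $(g,\omega)$ is {\it Einstein-Weyl} if the symmetrised Ricci tensor of $\mathbb D$ is proportional to $g$.

\subsection{The method of hydrodynamic reductions}

The method of \cite{FKh} looks for solutions $U=U(R^1,\dots,R^N)$ whose phases obey commuting systems $\D_2R^i=\mu^i(R)\D_1R^i$, $\D_3R^i=\lambda^i(R)\D_1R^i$. In other words, $dR^i$ is proportional to a covector $\xi_i(R)\propto(1,\mu^i,\lambda^i)$. These covectors are assumed pairwise non-proportional. The relations $\D_au_b=\D_bu_a$, $\D_av_b=\D_bv_a$ and Tsarev's commutativity conditions become, respectively,
\begin{equation}
\p_iU=e_i\xi_i,\qquad \p_j\xi_i\in\langle\xi_i,\xi_j\rangle\quad(i\ne j),
\label{red}
\end{equation}
where $\p_i=\p/\p R^i$ and the $e_i$ are nonzero columns. A map $U(R)$ into $X$ satisfying (\ref{red}) is an {\it $N$-component reduction}.

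Cross-differentiation turns (\ref{red}) into a closed system of Gibbons-Tsarev type, equation (\ref{GT}) below. As in \cite[Sect.~2.1]{DFKN}, system (\ref{main}) is called {\it integrable} if the compatibility conditions of this system hold identically for every $N$. This amounts to saying that $\p_iU$ can be prescribed freely along the $R^i$-axis, so that reductions depend on $N$ functions of one variable modulo reparametrisations of the $R^i$.

The link between these two formulations is a theorem of Darboux \cite{Dar,BJK}, which we also use below. Suppose that for each unknown the derivatives by some of the $R^i$ are given as smooth functions of the unknowns. Suppose that, whenever a mixed derivative can be computed in two ways, both expressions involve only given derivatives and agree identically. Then there is a unique local solution in which each unknown has arbitrarily assigned values on the coordinate subspace of its remaining variables.

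\subsection{Summary of the main results}

We prove Theorem 1 of \cite{DFKN}:

\begin{theorem}\label{thm}
Non-degenerate integrable systems (\ref{main}) form a $30$-dimensional parameter space. For a non-degenerate system (\ref{main}) the following are equivalent:

\noindent (a) it is integrable by the method of hydrodynamic reductions;

\noindent (b) the pair $(g,\omega)$, with $\omega$ given by (\ref{omega}), is Einstein-Weyl on every solution.
\end{theorem}

The proof in \cite{DFKN}, the only one we know of, rests on three symbolic computations. The first produces 40 third-order conditions on $F$, the second checks that they are in involution, and the third compares them with 105 coefficients of the Einstein-Weyl equations. Calderbank and Kruglikov \cite{CK} later related Einstein-Weyl geometry to Lax pairs in general, but their theorem concerns neither hydrodynamic reductions nor the parameter count. Calderbank \cite{Cal} pointed out that equivalences such as (a)$\Leftrightarrow$(b) still lacked a conceptual explanation.

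In Sect.~\ref{sec:int} we replace the first computation by formula (\ref{Theta}) and a cancellation of poles, and the second by the symmetry of one fourth derivative. In Sect.~\ref{sec:EW} we replace the third by a comparison of two connections on the bundle of null covectors. These two sections prove Theorem \ref{thm}. Sect.~\ref{sec:SL} is a supplement, which recovers the companion statement of \cite{DFKN} that there are six moduli up to ${\bf SL}(5)$.

Several ingredients are borrowed. The rank one description of reductions appears in \cite[Sect.~5.2]{DFKN}, and its relation to conjugate nets is developed in \cite{Cal}. Rotation coefficients, and matrix potentials with derivatives of rank one, are standard in the theory of such nets \cite{Dar,DSM}. We also use Tsarev's generalised hodograph method \cite{Ts}, the form of the Ricci tensor familiar from harmonic coordinates \cite{DK}, and Cartan's description of Einstein-Weyl geometry by null planes \cite{Car}. No result of \cite{DFKN} is assumed.

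\section{Integrability conditions}
\label{sec:int}

\subsection{Characteristic vectors}

Call $(e,\xi)$ a {\it characteristic pair} at $U\in X$, and $\gamma=e\xi$ a {\it characteristic vector}, if $\gamma\neq0$ and $F'(\gamma)=0$. Pairs are {\it distinct} if their covectors are pairwise non-proportional. For $e=(s,t)^t$ put $\xi(e)=(s^2,st,t^2)$, and write $[e,e']=\det(e,e')$.

\begin{lemma}\label{normal}
Linear changes of $x$ and of the components of $F$ bring $F'$, at a given point of $X$, to the form $F'(W)=(W_{21}-W_{12},\,W_{22}-W_{13})^t$. In this form
\begin{equation}
F'(e'\xi(e))=[e,e']\,e.
\label{symb}
\end{equation}
\end{lemma}

\begin{pf}
By non-degeneracy, $\sigma$ maps $\R^3$ isomorphically onto a hyperplane of $2\times 2$ matrices on which the quadratic form $\det$ is non-degenerate. This hyperplane is therefore orthogonal to an invertible matrix $B$, that is, it equals $\{A:{\rm tr}(B^{-1}A)=0\}$. Replacing $F$ by $B^{-1}F$ makes it the space of trace-free matrices. A linear change of $x$ then gives
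$$
\sigma(\alpha_1,\alpha_2,\alpha_3)=\begin{pmatrix}-\alpha_2&\alpha_1\\-\alpha_3&\alpha_2\end{pmatrix},
$$
which is the required form. Substitution yields (\ref{symb}).
\end{pf}

The normal form has the following consequences.

\begin{itemize}
\item[(C1)] The characteristic pairs are $(e,c\,\xi(e))$, and their covectors are exactly the nonzero null covectors. For $e\ne0$ the map $\xi\mapsto F'(e\xi)$ is onto, so the pairs form a smooth bundle over $X$.

\item[(C2)] For distinct pairs, $e_1,e_2$ is a basis of $\R^2$, and so is $F'(e_1\xi_2),F'(e_2\xi_1)$. The covectors $\xi_1,\xi_2,\xi_3$ form a basis of $\R^3$.

\item[(C3)] In suitable linear coordinates on $T_UX=\ker F'$, the vector $e\xi(e)$ is $(s^3,s^2t,st^2,t^3)$. Thus linear forms on $T_UX$ are the same as cubic forms in $e$, and four distinct pairs give a basis of $T_UX$.

\item[(C4)] The Hessian $(u_{ab},v_{ab})$ of a solution is a linear combination of tensors $e\otimes\xi\otimes\xi$ built from characteristic pairs. Indeed, the differentiated equations $v_{1a}=u_{2a}$, $v_{2a}=u_{3a}$ say that $u_{ab}=c_{a+b}$, $v_{ab}=c_{a+b+1}$ for some numbers $c_2,\dots,c_7$, and $e=(1,p)^t$ gives $c_n=p^{n-2}$.
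\end{itemize}

\subsection{Derivation of integrability conditions}

Let $U(R)$ be a map into $X$ with $\p_iU=\gamma_i=e_i\xi_i$, the pairs being distinct. For $i\neq j$ write $\p_i\p_jU=e_i\eta+e_j\eta'$ with rows $\eta,\eta'$. Comparison with $(\p_je_i)\xi_i+e_i\p_j\xi_i$ shows that $\eta'\propto\xi_i$ and $\p_j\xi_i\equiv\eta$ modulo $\xi_i$. By symmetry $\eta\propto\xi_j$. So the second condition in (\ref{red}) is automatic, and reductions are the solutions of
\begin{equation}
\p_iU=\gamma_i,\qquad \p_j\gamma_i=\beta_{ij}\,e_i\xi_j+\beta_{ji}\,e_j\xi_i\quad(i\ne j).
\label{GT}
\end{equation}
The {\it rotation coefficients} $\beta_{ij}$ are found by differentiating $F(U)=0$ twice:
\begin{equation}
F''(\gamma_i,\gamma_j)+\beta_{ij}F'(e_i\xi_j)+\beta_{ji}F'(e_j\xi_i)=0.
\label{beta}
\end{equation}
By (C2), this defines $\beta_{ij}$ as a function of $U$ and the two pairs. It is homogeneous of degree one in $\xi_i$ and in $e_j$, and of degree zero in $e_i$ and in $\xi_j$. Hence (\ref{GT}) does not depend on how the $\gamma_i$ are factorised. It is the Gibbons-Tsarev system of \cite{DFKN}, where $\gamma_i$ is described by the coordinates $\p_iu_1/\p_iv_1$ and $\p_iv_1$.

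System (\ref{GT}) is induced by
\begin{equation}
\p_jU=e_j\xi_j,\qquad \p_je_i=e_j\beta_{ji},\qquad \p_j\xi_i=\beta_{ij}\xi_j\quad(i\ne j),
\label{lift}
\end{equation}
which keeps the pairs characteristic because of (\ref{beta}). We may therefore compute formal derivatives by (\ref{lift}). Given three distinct pairs at a point of $X$, put
$$
\Delta_{ikj}=\p_k\beta_{ij}-\beta_{ik}\beta_{kj},
$$
\begin{equation}
\Theta=F'''(\gamma_1,\gamma_2,\gamma_3)+\sum_{(i,j,k)}\Big(\beta_{ij}F''(e_i\xi_j,\gamma_k)+\beta_{ij}\beta_{jk}F'(e_i\xi_k)\Big),
\label{Theta}
\end{equation}
where $(i,j,k)$ runs over the six permutations of $(1,2,3)$. By the homogeneity of the $\beta_{ij}$, the vector $\Theta$ depends only on $U$ and $\gamma_1,\gamma_2,\gamma_3$.

\begin{proposition}\label{p1}
System (\ref{main}) is integrable if and only if all $\Delta_{ikj}$ vanish identically, and if and only if $\Theta$ vanishes identically.
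\end{proposition}

\begin{pf}
Each compatibility condition $\p_k\p_j\gamma_i=\p_j\p_k\gamma_i$ involves three distinct indices, so we may take $N=3$. Put $W=\sum_{(i,j,k)}\beta_{ij}\beta_{jk}e_i\xi_k$. Differentiating (\ref{GT}) gives
$$
\p_k\p_j\gamma_i=W+M_k,\qquad M_k=\Delta_{ikj}\,e_i\xi_j+\Delta_{jki}\,e_j\xi_i.
$$
Compatibility thus means $M_1=M_2=M_3$. The rows of $M_k$ lie in the plane $\langle\xi_i,\xi_j\rangle$, and by (C2) these three planes meet only in zero. So compatibility means that all $M_k$, or equivalently all $\Delta_{ikj}$, vanish. Applying $\p_k$ to the identity (\ref{beta}) we get
$$
\Theta+\Delta_{ikj}F'(e_i\xi_j)+\Delta_{jki}F'(e_j\xi_i)=0,
$$
and (C2) gives the second equivalence.
\end{pf}

\noindent{\bf Example.} Take $F=(v_1-u_2,\ v_2-u_3+h(u_1))^t$. Here $e_i=(1,p_i)^t$, $\xi_i=(1,p_i,p_i^2+h')$ and $\beta_{ij}=h''/(p_i-p_j)^2$. The sum in (\ref{Theta}) cancels, leaving $\Theta=(0,h''')^t$. We recover the known condition $h'''=0$, which singles out the dKP equation and the linear case.

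\medskip

The condition $\Theta=0$ is imposed for infinitely many triples, and could in principle constrain $F''$ as well as $F'''$. The next statement shows that it does not.

\begin{proposition}\label{p2}
For any non-degenerate system, $\Theta(\gamma_1,\gamma_2,\gamma_3)$ is the restriction to characteristic vectors of a unique symmetric trilinear form on $T_UX$ with values in $\R^2$.
\end{proposition}

\begin{pf}
Use Lemma \ref{normal} and take $\xi_i=\xi(e_i)$. By (\ref{symb}), the solution of (\ref{beta}) is
$$
\beta_{ij}=\frac{[e_i,F''(\gamma_i,\gamma_j)]}{[e_i,e_j]^2}.
$$
So $\Theta$ is a symmetric rational function of $e_1,e_2,e_3$, homogeneous of degree three in each, with at most double poles along $[e_i,e_j]=0$. By (C3) it suffices to show that these poles are absent.

Set $e_i=(1,p_i)^t$ and let $p_2\to p_1\ne p_3$. Both $(p_1-p_2)^2\beta_{12}$ and $(p_1-p_2)^2\beta_{21}$ tend to $\tau=[e_1,F''(\gamma_1,\gamma_1)]$. Collecting the six terms of (\ref{Theta}) that contain $\beta_{12}$ or $\beta_{21}$, we find
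$$
(p_1-p_2)^2\,\Theta\ \longrightarrow\ 2\tau\Big(F''(\gamma_1,\gamma_3)+\beta_{13}F'(e_1\xi_3)+\beta_{31}F'(e_3\xi_1)\Big),
$$
which is zero by (\ref{beta}). There is thus no double pole. A function symmetric in $p_1,p_2$ cannot have a simple pole along $p_1=p_2$. Hence $\Theta$ is a polynomial.
\end{pf}

After a linear change of $x$ the covector $dx^3$ is not null, and (\ref{main}) can be solved for the last column of $U$. So we may take
$$
F=f(Y)-(u_3,v_3)^t,\qquad Y=(u_1,u_2,v_1,v_2),
$$
and use $Y$ as coordinates on $X$. The first term of (\ref{Theta}) is then $d^3f$. By Proposition \ref{p2}, the remaining sum is a symmetric trilinear form $-\Psi(df,d^2f)$. Thus $\Theta=d^3f-\Psi$, and integrability is equivalent to the $2\times20$ equations
\begin{equation}
d^3f=\Psi(df,d^2f).
\label{*}
\end{equation}
Here $\Psi$ is rational in its arguments and regular wherever $df$ is non-degenerate. To see this, fix twelve pairwise non-proportional columns $e$. For each, take as $\xi$ the cross product of the coefficients of the two equations $F'(e\xi)=0$. This gives three bases of $T_UX$, on which $\Psi$ is evaluated by (\ref{beta}) and (\ref{Theta}).

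\subsection{Involutivity}

\begin{lemma}\label{four}
If the form $\Theta$ vanishes at $o\in X$, then its derivative at $o$ is symmetric in all four arguments.
\end{lemma}

\begin{pf}
Consider the block matrix and the Darboux system
$$
B=\begin{pmatrix}\beta&\xi\\ e&U\end{pmatrix},\qquad \p_kB_{rs}=B_{rk}B_{ks}\quad(k=1,\dots,4).
$$
Here $\beta$ is a $4\times4$ matrix, $\xi$ has rows $\xi_1,\dots,\xi_4$, and $e$ has columns $e_1,\dots,e_4$. All entries are now {\it independent} unknowns, not constrained by $F$. The system contains (\ref{lift}) and $\p_k\beta_{ij}=\beta_{ik}\beta_{kj}$. It has a solution for any initial value, since
$$
\p_j\p_kB_{rs}=B_{rj}B_{jk}B_{ks}+B_{rk}B_{kj}B_{js}
$$
is symmetric in $j,k$. At $R=0$ take $U=o$, four distinct characteristic pairs, $\beta_{ij}$ from (\ref{beta}), and $\beta_{ii}=0$.

Put $\phi(R)=F(U(R))$. For distinct indices, the chain rule shows that $\p_i\phi=F'(e_i\xi_i)$, that $\p_i\p_j\phi$ is the left-hand side of (\ref{beta}), and that $\p_i\p_j\p_k\phi$ is the right-hand side of (\ref{Theta}) for the triple $i,j,k$. All of these vanish at $R=0$.

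In the space of variables $(U,e_i,\xi_i,\beta_{ij})$ with $i,j\le3$, $i\ne j$, consider the equations
$$
\phi=0,\qquad \p_i\phi=0,\qquad \p_i\p_j\phi=0.
$$
Their differentials are independent at the initial point, as one sees from (C1) and (C2) by varying $U$, the $\xi_i$ and the $\beta_{ij}$ in turn. They define the manifold $Z$ of triples of characteristic pairs on $X$, together with their rotation coefficients. On $Z$, the expression $\p_1\p_2\p_3\phi$ equals $\Theta(\gamma_1,\gamma_2,\gamma_3)$.

The derivatives of the defining equations by $R^4$ vanish at $R=0$, so the image of the $R^4$-axis is tangent to $Z$ there. Consequently
$$
\p_4\p_1\p_2\p_3\phi\,(0)=(\p_{\gamma_4}\Theta)(\gamma_1,\gamma_2,\gamma_3).
$$
The terms containing derivatives of $\gamma_1,\gamma_2,\gamma_3$ drop out because $\Theta$ vanishes at $o$. The left-hand side is symmetric in $1,2,3,4$, and the claim follows from (C3).
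\end{pf}

\begin{proposition}\label{p3}
Every 2-jet of $f$ with non-degenerate $df$ extends to a unique germ of a solution of (\ref{*}).
\end{proposition}

\begin{pf}
Let $J\subset J^2(\R^4,\R^2)$ be the open set of non-degenerate jets. Let $T_A$, $A=1,\dots,4$, be the total derivatives by $Y^A$ on $J$, with $d^3f$ replaced by $\Psi$. Solutions of (\ref{*}) are the integral manifolds of these four fields. Since $\Psi$ is symmetric, the fields commute if and only if $T_A\Psi_{BCD}=T_B\Psi_{ACD}$.

Given a point of $J$, let $f$ be the cubic polynomial with this 2-jet and with third derivative given by (\ref{*}). At the given point its form $\Theta=d^3f-\Psi$ vanishes, and $\p\Theta_{BCD}/\p Y^A=-T_A\Psi_{BCD}$. By Lemma \ref{four} this is symmetric in $A,B$. The Frobenius theorem now applies.
\end{pf}

Integrable systems are therefore parametrised by the values of $f,df,d^2f$ at a fixed point, subject only to non-degeneracy. This gives $2+8+20=30$ parameters and proves the first assertion of Theorem \ref{thm}.

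\section{Einstein-Weyl geometry on solutions}
\label{sec:EW}

\subsection{Harmonic coordinates}

Formula (\ref{omega}) says that the coordinates $x^a$ are harmonic for $\mathbb D$.

\begin{lemma}\label{harm}
The Christoffel symbols of $\mathbb D$ satisfy $g^{ab}\Gamma^c_{ab}=0$. On solutions of (\ref{main}), the trace-free symmetrised Ricci tensor of $\mathbb D$ is a quadratic form $Q_U(H)$ in the Hessian $H=(u_{ab},v_{ab})$, with coefficients depending only on $U$.
\end{lemma}

\begin{pf}
With hats referring to the Levi-Civita connection,
$$
\Gamma^c_{ab}=\hat\Gamma^c_{ab}+K^c_{ab},\qquad K^c_{ab}=-\tfrac12(\delta^c_a\omega_b+\delta^c_b\omega_a-g_{ab}\omega^c).
$$
Here $g^{ab}K^c_{ab}=\frac12\omega^c$, while (\ref{omega}) gives
$$
g^{ab}\hat\Gamma^c_{ab}=-\D_dg^{cd}-\tfrac12g^{cd}\D_d\ln|\det g_{ab}|=-\tfrac12\omega^c.
$$
This proves the first claim.

Put $\Box=g^{ab}\D_a\D_b$. Let $\simeq$ denote equality modulo multiples of $g_{ab}$ and terms quadratic in the first derivatives of $g$. The coordinate formula for the Ricci tensor gives
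\begin{align*}
{\rm Ric}_{(ab)}-\widehat{\rm Ric}_{ab}&\simeq\D_cK^c_{ab}-\D_{(a}K^c_{b)c}\simeq\tfrac12\D_{(a}\omega_{b)},\\
\widehat{\rm Ric}_{ab}&\simeq-\tfrac12\Box g_{ab}+g_{c(a}\D_{b)}(g^{dm}\hat\Gamma^c_{dm})\simeq-\tfrac12\Box g_{ab}-\tfrac12\D_{(a}\omega_{b)}.
\end{align*}
Hence ${\rm Ric}_{(ab)}\simeq-\frac12\Box g_{ab}$. As $g$ is a function of $U$, third derivatives of $u,v$ enter only through $\Box U$, and linearly. By (C1) and (C4), every solution satisfies $\Box u=\Box v=0$. So $\Box u_c=-(\D_cg^{ab})u_{ab}$ is quadratic in $H$, and likewise $\Box v_c$.
\end{pf}

\subsection{Transport of null covectors}

Let $\mathcal C$ be the bundle of nonzero null covectors over a solution. By a {\it transport} we mean a connection
$$
d\xi_b=S_{ab}(x,\xi)\,dx^a
$$
on an open conic subset of $\mathcal C$, with $S$ homogeneous of degree one in $\xi$ but not necessarily linear. It induces a connection on the bundle of conics $\mathbb P\mathcal C$. Call the transport {\it harmonic} if $S_{ab}$ is symmetric and trace-free. Call it {\it null-flat at $(x,\xi)$} if the curvature of the induced connection at $(x,[\xi])$ vanishes on the plane $\ker\xi$.

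Let $n$ be the null vector dual to $\xi$, so that $\ker\xi=n^\perp$. The following observation will be used twice:
\begin{itemize}
\item[$(*)$] An endomorphism that kills $n$ and takes values in $n^\perp$ is trace-free if and only if it maps $n^\perp$ into $\langle n\rangle$.
\end{itemize}
Indeed, its trace is its eigenvalue on the line $n^\perp/\langle n\rangle$.

\begin{lemma}\label{flat}
A harmonic transport is null-flat at $(x,\xi)$ if and only if the Ricci tensor of $\mathbb D$ satisfies ${\rm Ric}(n,n)=0$ at $x$.
\end{lemma}

\begin{pf}
The transport $S_{ab}=\Gamma^c_{ab}\xi_c$ defined by $\mathbb D$ is harmonic by Lemma \ref{harm}. Let $\mathcal R$ be the curvature of $\mathbb D$. Null-flatness of this transport means that $\mathcal R(y,n)n\in\langle n\rangle$ for all $y\in n^\perp$. The map $y\mapsto\mathcal R(y,n)n$ kills $n$, takes values in $n^\perp$ because $\mathbb D$ is conformal, and has trace ${\rm Ric}(n,n)$. So for this transport the claim follows from $(*)$.

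It remains to show that null-flatness is the same condition for all harmonic transports. Let $S$ and $\tilde S$ be two of them. Both keep $\xi$ null, so $(S_{ab}-\tilde S_{ab})n^b=0$. By symmetry and $(*)$, the covector $(S_{ab}-\tilde S_{ab})y^a$ is proportional to $\xi$ for all $y\in\ker\xi$. Thus the horizontal lift of $\ker\xi$ to $\mathbb P\mathcal C$ is the same rank two distribution $L$ for both.

For $\theta=\xi_bdx^b$, the symmetry of $S$ means that $d\theta$ vanishes on horizontal vectors. If $L_1,L_2$ span $L$, then their horizontal lifts to $\mathcal C$ satisfy $\theta([L_1,L_2])=-d\theta(L_1,L_2)=0$. So $[L_1,L_2]$ projects into $\ker\xi$, and it is horizontal exactly when it lies in $L$. Null-flatness therefore depends only on $L$.
\end{pf}

\subsection{Two-phase solutions: equivalence of (a) and (b)}

Take any non-degenerate system, a point $o\in X$, and two distinct characteristic pairs at $o$. Supplement (\ref{lift}), for $N=2$, by
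$$
\p_jh_i=\beta_{ij}h_j\quad(i\ne j),\qquad h_i=R^i\ \text{ on the $R^i$-axis}.
$$
The only compatibility condition is $\p_1\p_2U=\p_2\p_1U$, and it holds. Darboux's theorem gives a solution with the chosen values at $R=0$, and $\p_jh_i(0)=\delta_{ij}$. Define $R(x)$ near $x=0$ by the hodograph relations
$$
\xi_i(R)\,x=h_i(R),\qquad i=1,2.
$$
In the differential of the $i$-th relation, the coefficient of $dR^j$, $j\neq i$, is $\beta_{ij}(\xi_jx-h_j)=0$. Hence $dR^i=r_i\xi_i$ with $r_i(0)=1$. The derivative of $U(R(x))$ is then $\sum_i r_i\,e_i\otimes\xi_i\otimes\xi_i$, which is symmetric. So $U(R(x))$ is the Jacobian matrix of a solution of (\ref{main}), whose Hessian at $x=0$ is
$$
H_1+H_2,\qquad H_i=e_i\otimes\xi_i\otimes\xi_i.
$$

On this solution, let $\xi_3$ be a null covector proportional to neither $\xi_1$ nor $\xi_2$. Equations (\ref{lift}) with $i=3$ and $j=1,2$ define a transport of $\xi_3$, namely
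$$
\p_j\xi_3=\beta_{3j}\xi_j,\qquad\text{that is,}\qquad S=r_1\beta_{31}\,\xi_1\otimes\xi_1+r_2\beta_{32}\,\xi_2\otimes\xi_2.
$$
It is harmonic, because $\xi_1$ and $\xi_2$ are null. It is pulled back from the $(R^1,R^2)$-plane, where its curvature is
$$
\p_1(\beta_{32}\xi_2)-\p_2(\beta_{31}\xi_1)=\Delta_{312}\,\xi_2-\Delta_{321}\,\xi_1.
$$
Since $\xi_1,\xi_2,\xi_3$ are independent, $dR$ maps $\ker\xi_3$ isomorphically onto that plane, and the last expression is proportional to $\xi_3$ only if it is zero. Let $n_3$ be the vector dual to $\xi_3$. Lemmas \ref{harm} and \ref{flat}, applied at $x=0$, give
\begin{equation}
Q_o(H_1+H_2)(n_3,n_3)=0\quad\Longleftrightarrow\quad\Delta_{312}=\Delta_{321}=0.
\label{key}
\end{equation}
This holds for every ordered triple of distinct pairs at every point of $X$.

\medskip

\noindent{\bf (b)$\Rightarrow$(a).} The left-hand condition in (\ref{key}) always holds. So all $\Delta_{ikj}$ vanish, and the system is integrable by Proposition \ref{p1}.

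\medskip

\noindent{\bf (a)$\Rightarrow$(b).} By Proposition \ref{p1} and (\ref{key}), the trace-free tensor $Q_o(H_1+H_2)$ vanishes on all null directions except possibly two, so it is zero. The columns $e_1,e_2$ can be rescaled independently. Hence $Q_o$ vanishes on each tensor $e\otimes\xi\otimes\xi$ built from a characteristic pair, and its polarisation vanishes on any two of them. By (C4), $Q_o(H)=0$ for the Hessian $H$ of any solution at a point where $U=o$. By Lemma \ref{harm}, every solution is Einstein-Weyl.

\medskip

The proof of Theorem \ref{thm} is complete.

\section{The equivalence group ${\bf SL}(5)$}
\label{sec:SL}

The group ${\bf SL}(5)$ acts on the Grassmannian by
$$
\tilde U=(AU+B)(CU+D)^{-1},\qquad d\tilde U=(A-\tilde UC)\,dU\,(CU+D)^{-1}.
$$
It preserves non-degeneracy and tangent vectors of rank one, hence also reductions and integrability.

\begin{proposition}
Generic ${\bf SL}(5)$-orbits in the parameter space of integrable systems have dimension $24$. The moduli space thus has dimension $6$.
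\end{proposition}

\begin{pf}
The algebra $\mathfrak{sl}(5)$ acts on $J$ by polynomial vector fields preserving the foliation spanned by the $T_A$. If such a field is tangent to a leaf at one point, it is tangent to the whole leaf, and so is a symmetry of the corresponding $X$. Independence of the 24 generators modulo the $T_A$ is a Zariski open condition. It therefore suffices to find one integrable fourfold without infinitesimal symmetries. Our example is suggested by the construction of \cite{OS}.

Let $z\in\R^5$ have distinct nonzero components, and multiply and divide vectors componentwise. Let $X$ consist of the annihilators of the planes $\Pi=\langle z,z^2\rangle$. These depend on $z$ only up to scale, so on at most four parameters. Tangent vectors are the maps $\Pi\to\R^5/\Pi$ given by $z\mapsto\delta z$, $z^2\mapsto2z\,\delta z$.

\medskip

\noindent{\it Non-degeneracy.} For $\delta z=z/(z-p)$ we have $z\,\delta z\equiv p\,\delta z$ modulo $\Pi$. The tangent vector is then $e\xi$, with $e=(1,2p)^t$ and $\xi=\delta z \bmod\Pi$. Write $P(p)=\prod_\nu(p-z_\nu)=p^5+c_1p^4+c_2p^3+\dots$. Dividing $P(p)=P(p)-P(z)$ by $p-z$, we find
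$$
\xi\propto(1,\ p+c_1,\ p^2+c_1p+c_2)
$$
in the basis $z^5,z^4,z^3$ of $\R^5/\Pi$. Up to changes of bases, these vectors $e\xi$ span the four-dimensional space $\ker F'$ of Lemma \ref{normal}. So $X$ is a non-degenerate fourfold.

\medskip

\noindent{\it Integrability.} The system
$$
\p_jp_i=\frac{w_j}{p_j-p_i},\qquad \p_jw_i=\frac{2w_iw_j}{(p_j-p_i)^2}\quad(i\neq j),\qquad \p_j\zeta=\frac{w_j}{p_j-\zeta}
$$
is compatible \cite{GT}. Take six copies $\zeta_0,\dots,\zeta_5$ of the unknown $\zeta$, and put $z_\nu=\zeta_\nu-\zeta_0$. Then $\p_jz=-(w_j/p)\,z/(z-p)$ with $p=p_j-\zeta_0$, so we obtain reductions of $X$. Their initial vectors $\gamma_1,\gamma_2,\gamma_3$ fill a dense set of characteristic triples. Hence the compatibility conditions of (\ref{GT}) hold identically.

\medskip

\noindent{\it Symmetries.} Let a $5\times5$ matrix $M$, acting on the planes $\Pi$, be tangent to $X$. Then $Mz\equiv\delta z$ and $M(z^2)\equiv2z\,\delta z$ modulo $\Pi$ for some $\delta z$, so
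$$
M(z^2)-2z\cdot Mz\in\langle z,z^2,z^3\rangle.
$$
This is a polynomial rank condition, so it persists for all $z$ such that $z,z^2,z^3$ are independent. Taking $z_1=0$ gives $\sum_{\nu\ne1}M_{1\nu}z_\nu^2=0$. The same applies to the other rows, so $M$ is diagonal. Taking $z_1=z_\nu$ then gives $M_{11}=M_{\nu\nu}$. Thus $M$ is scalar, and $X$ has no nonzero symmetry in $\mathfrak{sl}(5)$.
\end{pf}

\section{Concluding remarks}

\begin{itemize}
\item Both conditions of Theorem \ref{thm} say that the rotation coefficients defined by (\ref{beta}) obey the Darboux equations $\p_k\beta_{ij}=\beta_{ik}\beta_{kj}$. For reductions this is the compatibility of three phases. For Einstein-Weyl geometry it is the flatness of the transport of a third null direction over a two-phase solution.

\item The further characterisations of integrability in \cite{DFKN}, by Hamilton-Jacobi type Lax pairs and by invariants of ${\bf GL}(2,\R)$ structures, are separate theorems which we have not reproved. It would be interesting to derive them from (\ref{Theta}), and to adapt the argument to the classes of equations studied in \cite{FK}.
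\end{itemize}

\end{document}
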